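\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathscr L}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ep}{\epsilon}
\newcommand{\bp}{\bar\phi}

\begin{document}
\title{Irreducible Components of Affine Deligne-Lusztig Varieties for $\mathrm{GL}_3$ via Leading Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shimada determined the irreducible components of the affine Deligne-Lusztig varieties $X_\lambda(b)$ for $\GL_3$ and basic $b$ by following galleries in the Bruhat-Tits building.
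We give a short proof of his theorem by linear algebra, which treats all basic $b$ together.
If the middle entry of $\lambda$ differs from the slope of $b$, then each component is cut out of an explicit chart by the valuation of one matrix entry.
Otherwise each component is open in a Schubert cell.
\end{abstract}

\section{Introduction}
Fix a finite field $k=\mathbb F_q$ with algebraic closure $\bar k$.
Put $F=k((t))$, $L=\bar k((t))$, $\cO_F=k[[t]]$ and $\cO=\bar k[[t]]$.
We denote by $v$ the valuation of $L$, and by $\sigma$ the automorphism of $L$ raising every coefficient to the $q$-th power.

Let $K=\GL_3(\cO)$.
To an element $b\in\GL_3(L)$ and a dominant cocharacter $\lambda=(m_1,m_2,m_3)$ one attaches the affine Deligne-Lusztig variety
$$X_\lambda(b)=\{gK\in \GL_3(L)/K\mid g^{-1}b\sigma(g)\in Kt^\lambda K\},$$
a reduced locally closed subscheme of the affine Grassmannian.
It is stable under the $\sigma$-centralizer $J_b=\{g\in\GL_3(L)\mid b\sigma(g)=gb\}$.

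For a split reductive group, the dimension of such a variety was computed in \cite{GHKR} and \cite{Viehmann}, and the $J_b$-orbits of top-dimensional components were counted in \cite{Nie} and \cite{ZZ}.
The components themselves are understood only in special situations, such as those of \cite{GH} and \cite{CI}.
For $\GL_3$ and basic $b$, Shimada \cite{Shimada} described them for every $\lambda$.
His proof rests on Kottwitz's analysis \cite{Kottwitz} of how galleries bend under retractions.
It turns the bending conditions into equations by induction, with further case distinctions when $b$ is superbasic.

Later work relies on Deligne-Lusztig reduction, which describes varieties up to universal homeomorphism.
In this way \cite{Shimada2} extends the cases of Theorem \ref{intro2} below to $\GL_n$, while \cite{HNY}, \cite{SSY} and \cite{NSY} treat Iwahori-level varieties under conditions of Coxeter type.
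We know of no second proof of the full result of \cite{Shimada}.

In this paper, we give an elementary proof of that result.
Let $b$ be basic, of slope $\nu=\frac13v(\det b)$.
We assume throughout that $m_1+m_2+m_3=3\nu$, since $X_\lambda(b)$ is empty otherwise.
Set
\begin{gather*}
c=|m_2-\nu|,\qquad d=\max\{m_1-\nu,\ \nu-m_3\},\\
M_\lambda=\{(d,s,0)\mid s=c,\ c+1,\ \ldots,\ d-c\}.
\end{gather*}
Thus $M_\lambda$ consists of $N+1$ dominant rational cocharacters, where $N=d-2c=\min\{m_1-m_2,m_2-m_3\}$.
Let $\Omega$ be the complement of the $k$-rational lines in $\mathbb P^2$.
Let $X_{\mathrm I}$ be the variety of complete flags in $\bar k^3$ which are opposite to their image under $\sigma$.

\begin{theo}[Shimada]
\label{intro1}
There is a $J_b$-equivariant bijection between the set of irreducible components of $X_\lambda(b)$ and $\bigsqcup_{\mu\in M_\lambda}J_b/K_b$, where $K_b\subset J_b$ is the stabilizer of a lattice.
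Every component is an affine bundle over a point, $\Gm$, $\Omega$, $\Omega\times\Gm$, $\mathbb P^2\setminus\mathbb P^2(k)$ or $X_{\mathrm I}$.
If $m_2\neq\nu$, then these bundles are trivial and no two components meet.
\end{theo}

Theorem \ref{main} specifies the base and the rank for each $\mu$.
It is equivalent to \cite[Theorems 6.1 and 6.3]{Shimada}, and all isomorphisms in it are isomorphisms of $\bar k$-varieties.
We also recover the classification in \cite[Corollary 6.5]{Shimada}; see Corollary \ref{classification}.

\begin{theo}[Shimada]
\label{intro2}
Suppose that $\lambda$ is not central.
Every irreducible component of $X_\lambda(b)$ is the product of a classical Deligne-Lusztig variety and an affine space if and only if $m_2\neq\nu$ and $N\le1$.
In that case $X_\lambda(b)$ is the disjoint union of $N+1$ copies of
$$\bigsqcup_{J_b/K_b}\Omega\times\A^{m_1-m_3-2}\quad(\nu\in\Z)\qquad\text{or}\qquad\bigsqcup_{J_b/K_b}\A^{m_1-m_3-1}\quad(\nu\notin\Z).$$
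\end{theo}

Here is the plan of the proof.
We give weights to the vectors of $L^3$ so that $b\sigma$ raises every weight by $\nu$.
Gaussian elimination provides each lattice with a basis whose leading terms are independent.
After a translation by $J_b$, the weights of this basis and one matrix entry of $b\sigma$, or of its inverse, determine $\lambda$ (Sections \ref{position} and \ref{sets}).
In triangular coordinates $x,y,z$, this entry is a unit times a fixed power of $t$ times $x-\xi(y,z)$.
The single substitution $x\mapsto x-\xi(y,z)$ then gives all the product decompositions (Section \ref{pieces}).
Theorem \ref{intro1} needs no galleries and no dimension formula.
Its only outside inputs are the standard facts recalled in Section \ref{basic}.

Several ideas are borrowed.
Sorting lattices by their position $(e_1,e_2,e_3)$ relative to a base point, and using $e_1-e_3$ to show that the pieces are closed, follows \cite{Shimada}.
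Proposition \ref{key} takes the place of \cite[Lemma 2.1]{Kottwitz}.
Our weight is a norm in the sense of Goldman and Iwahori \cite{GI}, written additively.
For superbasic $b$, the weights occurring in a lattice form, up to normalization, its semi-module as in \cite{dJO} and \cite{Viehmann}.
Passing to the smallest rational lattice containing a given one is a familiar device from \cite{RZ}.
Cyclic vectors for $b\sigma$ are used in \cite{CI}, and duality in \cite{Shimada2}.

\section{Definitions and First Reductions}
\label{basic}

\subsection{The Affine Grassmannian}
We refer to \cite{Gortz} for the following facts.
The $\bar k$-points of the affine Grassmannian are the $\cO$-lattices in $L^3$, the coset $gK$ corresponding to $g\cO^3$.
The affine Grassmannian is the increasing union of the projective schemes of lattices between $t^n\cO^3$ and $t^{-n}\cO^3$.
We call a subset of one of these {\it bounded}.
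Containing a given lattice, and being contained in one, are closed conditions.
The function $\eta(g\cO^3)=v(\det g)$ is locally constant.

Locally closed subsets always carry the reduced structure, and we describe them by their $\bar k$-points.
An {\it affine bundle of rank $n$} is a morphism which, Zariski locally on the base, is a projection $U\times\A^n\to U$.

\subsection{Affine Deligne-Lusztig Varieties}
\label{reductions}
By \cite[Corollary 6.5]{HV}, $X_\lambda(b)$ is a $\bar k$-scheme locally of finite type.
Put $\phi=b\sigma$.
A lattice lies in $X_\lambda(b)$ exactly when the matrix of $\phi$ in one of its bases lies in $Kt^\lambda K$.
Then $m_3$ is the least valuation of an entry of this matrix, and $-m_1$ is the least valuation of an entry of the matrix of $\phi^{-1}$.
Together with $m_1+m_2+m_3=3\nu$, these two numbers determine $\lambda$.

Nothing changes if we replace $b$ by a $\sigma$-conjugate, or $(b,\lambda)$ by $(tb,\lambda+(1,1,1))$.
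By the Dieudonn\'e-Manin classification, a basic $\sigma$-conjugacy class is determined by its slope.
So from now on we assume that
\begin{equation}
\label{b}
\nu=0,\quad b=1\qquad\text{or}\qquad \nu=\pm\tfrac13,\quad
b=\begin{pmatrix}0&1&0\\0&0&1\\t^{3\nu}&0&0\end{pmatrix}.
\end{equation}

The map $g\mapsto{}^tg^{-1}$ commutes with $\sigma$ and induces an automorphism of the affine Grassmannian, which we call {\it duality}.
It identifies $X_\lambda(b)$ with $X_{(-m_3,-m_2,-m_1)}({}^tb^{-1})$, compatibly with the actions of the $\sigma$-centralizers.
Here ${}^tb^{-1}$ is the representative \eqref{b} of slope $-\nu$.
Thus duality changes the sign of $m_2-\nu$ and preserves $c$, $d$ and $m_1-m_3$.

\section{The Relative Position}
\label{position}

\subsection{Weights and Leading Terms}
Let $\ep_1,\ep_2,\ep_3$ be the standard basis of $L^3$, and also of $\bar k^3$.
Give the monomial $t^n\ep_j$ the weight $n+(3-j)\nu$.
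The {\it weight} $w(f)$ of a nonzero $f\in L^3$ is the least weight of a monomial occurring in $f$.
Its {\it leading term} $\bar f\in\bar k^3$ is obtained by keeping the terms of weight $w(f)$ and putting $t=1$.
We set $w(0)=\infty$, and write $V_{\ge a}$ and $V_{>a}$ for the lattices of vectors of weight $\ge a$ and $>a$.

The element $b$ permutes the monomials and raises their weights by $\nu$.
Hence
\begin{equation}
\label{shift}
w(\phi f)=w(f)+\nu,\qquad \overline{\phi f}=\bp\bar f,
\end{equation}
where $\bp=(b|_{t=1})\sigma$ acts on $\bar k^3$.
We call a subspace of $\bar k^3$ {\it stable} if $\bp$ preserves it, and {\it generating} if no proper stable subspace contains it.
If $\nu\neq0$, then $\bar f$ is a multiple of a single $\ep_j$, which is determined by $w(f)$ modulo $\Z$.
In that case $\bar f,\bp\bar f,\bp^2\bar f$ are always linearly independent.

Suppose that $\bar f_1,\bar f_2,\bar f_3$ are linearly independent, and let $f=\sum a_if_i$ with $a_i\in L$ not all zero.
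The terms of least weight cannot cancel, so
\begin{equation}
\label{orth}
w(f)=\min_i w(a_if_i),\qquad \text{$\bar f_i$ occurs in $\bar f$}\iff w(a_if_i)=w(f).
\end{equation}

\begin{defi}
A basis $f_1,f_2,f_3$ of a lattice is {\it adapted} if $\bar f_1,\bar f_2,\bar f_3$ are linearly independent and $w(f_1)\ge w(f_2)\ge w(f_3)$.
\end{defi}

\begin{lemm}
\label{gauss}
Every lattice $\sL$ has an adapted basis.
\end{lemm}
\begin{proof}
Choose $f_3\in\sL$ of least weight, and choose as {\it pivot} any $\ep_j$ occurring in $\bar f_3$.
The $j$-th coordinate of $f_3$ divides that of every vector in $\sL$.
So $\sL=\cO f_3\oplus\sL'$, where $\sL'$ consists of the vectors in $\sL$ whose $j$-th coordinate vanishes.
Repeating this step in $\sL'$ gives $f_2$ and then $f_1$.
The leading terms are triangular with respect to the three pivots, hence independent.
\end{proof}

Let $f_1,f_2,f_3$ be an adapted basis of $\sL$, and put $e_j=w(f_j)$.
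Then
\begin{equation}
\label{type}
\begin{gathered}
e_3\ge a\iff\sL\subset V_{\ge a},\qquad e_1\le a\iff V_{>a-1}\subset\sL,\\
e_1+e_2+e_3=\eta(\sL)+3\nu.
\end{gathered}
\end{equation}
The first line follows from \eqref{orth}.
The second holds because the lowest term of $\det(f_1,f_2,f_3)$ is $\det(\bar f_1,\bar f_2,\bar f_3)\,t^{e_1+e_2+e_3-3\nu}$.
Thus $(e_1,e_2,e_3)$ depends only on $\sL$, and we call it the {\it type} of $\sL$.
Set
$$E=\langle\bar f_j\mid e_j=e_3\rangle,\qquad E'=\langle\bar f_j\mid e_j<e_1\rangle.$$
These subspaces also depend only on $\sL$.
Indeed, by \eqref{orth} they are spanned by the leading terms of the vectors in $\sL$ of weight $e_3$ and of weight $<e_1$, respectively.
If $e_1=e_3$, then $\nu=0$ and $\sL=t^{e_1}\cO^3\in X_0(1)$.
Otherwise $0\neq E\subset E'\neq\bar k^3$.

\subsection{A Formula for the Relative Position}
Write $\phi f_j=\sum_iA_{ij}f_i$, and put
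$$\alpha_{ij}=w(A_{ij}f_i)-w(\phi f_j)=v(A_{ij})+e_i-e_j-\nu.$$
By \eqref{shift} and \eqref{orth}, we have $\alpha_{ij}\ge0$, with equality exactly when $\bar f_i$ occurs in $\bp\bar f_j$.

\begin{prop}
\label{key}
Let $\sL\in X_\lambda(b)$ with $e_1>e_3$.
\begin{enumerate}[(i)]
\item We have $\nu-m_3\le e_1-e_3$, with equality if and only if $\bp E\not\subset E'$.
We have $m_1-\nu\le e_1-e_3$, with equality if and only if $E\not\subset\bp E'$.
\item Suppose that $\bp E\subset E'$ and that neither $E$ nor $E'$ is stable.
Then $E$ is a generating line, $E'=E+\bp E$, $e_2-e_3\in\nu+\Z$, and
$$m_1-\nu=e_1-e_3,\qquad \nu-m_2=\min\{\alpha_{13},\ e_1-e_2,\ e_2-e_3\}.$$
\end{enumerate}
\end{prop}
\begin{proof}
Since $m_3=\min v(A_{ij})$, we have
\begin{equation}
\label{max}
\nu-m_3=\max_{i,j}\,(e_i-e_j-\alpha_{ij}).
\end{equation}
This is at most $e_1-e_3$.
Equality means that $\alpha_{ij}=0$ for some $i,j$ with $e_i=e_1$ and $e_j=e_3$, that is, $\bp E\not\subset E'$.
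The same argument for $\phi^{-1}$ completes (i).

In (ii) we have $E\neq E'$, because $E$ is not stable.
So $E=\langle\bar f_3\rangle$ and $E'=\langle\bar f_2,\bar f_3\rangle=E+\bp E$.
Hence $\alpha_{23}=0$, which gives $e_2-e_3\in\nu+\Z$.
Since the plane $E'$ is not stable, $E$ is generating, $E\not\subset\bp E'$, and $\bp\bar f_2\notin E'$.
Thus $m_1-\nu=e_1-e_3$ by (i), and $\alpha_{12}=0$.
Now \eqref{max} reads
$$\nu-m_3=\max\{e_1-e_3-\alpha_{13},\ e_2-e_3,\ e_1-e_2\},$$
and the last formula follows from $\nu-m_2=(m_1-\nu)-(\nu-m_3)$.
\end{proof}

\section{Decomposition of Affine Deligne-Lusztig Sets}
\label{sets}
Put $\Lambda=V_{\ge0}$, and let $K_b$ be the stabilizer of $\Lambda$ in $J_b$.

\begin{lemm}
\label{hull}
\begin{enumerate}[(i)]
\item The group $K_b$ is $\GL_3(\cO_F)$ if $\nu=0$, and the kernel of $v\circ\det$ on $J_b$ if $\nu\ne0$.
It preserves $w$.
A bounded set contains only finitely many lattices of the orbit $J_b\Lambda$.
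\item For every lattice $\sL$, there is a smallest $\sL^+\in J_b\Lambda$ containing $\sL$.
We have $\sL^+=\Lambda$ if and only if $e_3=0$ and $E$ is generating.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\nu=0$.
Then $J_b=\GL_3(F)$, and $J_b\Lambda$ is the set of rational lattices, that is, of lattices defined over $F$.
So (i) is clear, $k$ being finite.
An intersection of two rational lattices is rational, so $\sL^+$ exists.
By Nakayama's lemma, a lattice $\sL\subset\Lambda$ lies in a proper rational sublattice of $\Lambda$ exactly when its image in $\Lambda/t\Lambda=\bar k^3$ lies in a proper stable subspace.
This image is $E$ if $e_3=0$, and zero if $e_3>0$.

Let $\nu\neq0$ and $g\in J_b$.
Put $f=g\ep_3$, so that $g\ep_2=\phi f$ and $g\ep_1=\phi^2f$.
These three vectors have independent leading terms.
Hence $g$ raises all weights by $w(f)$, by \eqref{shift} and \eqref{orth}, and $3w(f)=v(\det g)$ by \eqref{type}.
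As $b\in J_b$, the orbit $J_b\Lambda$ is the chain $\{V_{\ge a}\mid a\in\frac13\Z\}$.
This gives (i) and $\sL^+=V_{\ge e_3}$.
Finally, $E$ is always generating in this case.
\end{proof}

Until the end of Section \ref{pieces}, we assume that $\lambda\neq0$ and $m_2\le\nu$.
Then
$$\lambda=(\nu+d,\ \nu-c,\ \nu-d+c),\qquad c\in\nu+\Z,$$
and Proposition \ref{key} applies to every $\sL\in X_\lambda(b)$.
Note that $c=0$ forces $\nu=0$.
For $\mu\in M_\lambda$, define
$$Z_\mu=\{\sL\in X_\lambda(b)\mid\text{$\sL$ has type $\mu$}\}.$$
By Lemma \ref{hull} (i) and \eqref{type}, the group $K_b$ preserves $Z_\mu$.

\begin{prop}
\label{cover}
\begin{enumerate}[(i)]
\item The sets $gZ_\mu$, for $\mu\in M_\lambda$ and $g\in J_b/K_b$, form a locally finite closed covering of $X_\lambda(b)$.
\item If $c>0$, then every $\sL\in Z_\mu$ satisfies the hypotheses of Proposition \ref{key} (ii), and $\sL^+=\Lambda$.
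The sets $gZ_\mu$ are then pairwise disjoint.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\mu=(d,s,0)$.
On $X_\lambda(b)$ we have $e_1-e_3\ge d$ by Proposition \ref{key} (i).
So $Z_\mu$ is defined in $X_\lambda(b)$ by $e_3\ge0$, $e_1\le d$ and $e_1+e_2+e_3=d+s$.
These conditions are closed by \eqref{type}.
Moreover $\sL\subset g\Lambda\subset t^{-\lceil d\rceil}\sL$ for $\sL\in gZ_\mu$.
Hence a bounded set, and in particular a quasi-compact open subset of $X_\lambda(b)$, meets only finitely many $gZ_\mu$.

Now let $\sL\in X_\lambda(b)$.
After a translation by $J_b$ we may assume $\sL^+=\Lambda$.
Then $e_3=0$ and $E$ is generating, so neither $E$ nor $E'$ is stable.
If $\bp E\not\subset E'$, then Proposition \ref{key} (i) gives $d-c=e_1\ge d$, so that $c=\nu=0$ and $e_1=d$.
If $\bp E\subset E'$, then Proposition \ref{key} (ii) gives $e_1=d$, $e_2\in c+\Z$ and $c\le e_2\le d-c$.
In both cases the type of $\sL$ belongs to $M_\lambda$.

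(ii) For $\sL\in Z_\mu$ we have $\nu-m_3<e_1-e_3=m_1-\nu$.
By Proposition \ref{key} (i), $\bp E\subset E'$ and $E\not\subset\bp E'$.
The latter shows that neither $E$ nor $E'$ is stable.
So $E$ is generating by Proposition \ref{key} (ii), and $\sL^+=\Lambda$.
Therefore a point of $gZ_\mu$ determines $g\Lambda$, hence $gK_b$, and hence $\mu$.
\end{proof}

\section{Geometric Structure of the Closed Pieces}
\label{pieces}
Fix $\mu=(d,s,0)\in M_\lambda$ and put $r=d-s$.
Then $r,s\in\nu+\Z$ and $r,s\ge c$.
We call $\mu$ {\it extremal} if $s\in\{c,d-c\}$, that is, if $\min\{r,s\}=c$.

\subsection{Triangular Coordinates}
Put $\mathfrak a=\cO$ if $\nu\ge0$, and $\mathfrak a=t\cO$ if $\nu<0$.
Each of the conditions $v(x)\ge-\nu$ and $v(x)\ge-2\nu$ is equivalent to $x\in\mathfrak a$.
For $x,y,z\in\mathfrak a$, let $\sL(x,y,z)$ be the lattice with basis
\begin{equation}
\label{chart}
f_1=t^{d-2\nu}\ep_1,\qquad f_2=t^{s-\nu}(\ep_2+x\ep_1),\qquad f_3=\ep_3+y\ep_2+z\ep_1.
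\end{equation}
This basis is adapted, and $\sL(x,y,z)$ belongs to
$$C_\mu=\{\sL\mid\text{$\sL$ has type $\mu$},\ E\not\subset\langle\ep_1,\ep_2\rangle,\ \ep_1\notin E'\}.$$
These are the usual coordinates on an Iwahori orbit (cf.\ \cite[Lemme 2.2]{NP}), but we include a proof.

\begin{lemm}
\label{cell}
The set $C_\mu$ is locally closed.
The map $(x,y,z)\mapsto\sL(x,y,z)$ is an isomorphism onto $C_\mu$ from the affine space of polynomials $x,y,z\in\mathfrak a$ with
$$\deg x<r-\nu,\qquad\deg y<s-\nu,\qquad\deg z<d-2\nu.$$
\end{lemm}
\begin{proof}
Apply the proof of Lemma \ref{gauss} to $\sL\in C_\mu$.
Since $E\not\subset\langle\ep_1,\ep_2\rangle$, we may take $\ep_3$ as the first pivot.
We may take $\ep_2$ as the second.
Indeed, if $s<d$, then $\bar f_2\in E'$ is not a multiple of $\ep_1$.
If $s=d$, then $f_1$ and $f_2$ both have least weight in $\sL'$, and $\ep_2$ occurs in one of their leading terms.
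After scaling by units, the resulting basis has the form \eqref{chart} with $x,y,z\in\mathfrak a$.

So $C_\mu$ is an orbit of the group of upper unitriangular matrices with off-diagonal entries in $\mathfrak a$.
This group acts through a smooth connected quotient of finite type, so $C_\mu$ is locally closed, smooth and irreducible.
Adding multiples of $f_1$ to $f_2$, and of $f_2$ and $f_1$ to $f_3$, achieves the degree bounds.
Over any $\bar k$-algebra, two triples give the same lattice only if
$$x'-x\in(t^{r-\nu}),\qquad y'-y\in(t^{s-\nu}),\qquad z'-z-x(y'-y)\in(t^{d-2\nu}),$$
and under the degree bounds this makes them equal.
Thus our morphism of smooth varieties is bijective and injective on tangent spaces, so it is an isomorphism.
\end{proof}

\subsection{The Varieties $Z_\mu$}

\begin{prop}
\label{open}
Suppose $c=0$.
If $\mu$ is extremal (resp.\ not extremal), then $Z_\mu$ is an affine bundle of rank $2d-2$ over $\mathbb P^2\setminus\mathbb P^2(k)$ (resp.\ of rank $2d-3$ over $X_{\mathrm I}$).
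Some $\sL\in Z_\mu$ satisfies $\sL^+=\Lambda$.
\end{prop}
\begin{proof}
Here $b=1$, and the lattices of type $\mu$ form the Schubert cell $\Gr_\mu=Kt^\mu K/K$.
The map $\sL\mapsto(E,E')$ is a morphism of $K$-homogeneous spaces $\Gr_\mu\to\mathcal F$.
The target $\mathcal F$ is the variety of complete flags if $0<s<d$.
If $s=d$ or $s=0$, it is the projective plane of lines $E=E'$ or of planes $E=E'$.
The inverse image of the big cell of $\mathcal F$ is $C_\mu\cong\A^{2d}$, on which the map is the projection to the constant terms of $x,y,z$.
Translating by $\GL_3(\bar k)$, we see that $\Gr_\mu\to\mathcal F$ is an affine bundle.

By Proposition \ref{key} (i), $Z_\mu$ is the inverse image of the open set where $\sigma E\not\subset E'$ and $E\not\subset\sigma E'$.
This set is $X_{\mathrm I}$ if $0<s<d$, and $\mathbb P^2\setminus\mathbb P^2(k)$ otherwise.
It is non-empty, so it meets the dense open subset of $\mathcal F$ where $E$ is generating.
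Lemma \ref{hull} (ii) gives the last assertion.
\end{proof}

\begin{prop}
\label{product}
Suppose $c>0$.
If $\mu$ is extremal (resp.\ not extremal), then $Z_\mu$ is isomorphic to
\begin{align*}
&\Omega\times\A^{2d-c-2}\quad(\text{resp.\ }\Omega\times\Gm\times\A^{2d-c-3})&&\text{for $\nu=0$},\\
&\A^{2d-c-1}\quad(\text{resp.\ }\Gm\times\A^{2d-c-2})&&\text{for $\nu\neq0$}.
\end{align*}
\end{prop}
\begin{proof}
Since $r,s>0$, on $C_\mu$ we have $E=\langle\bar f_3\rangle$ and $E'=\langle\bar f_2,\bar f_3\rangle$.
Let $C_\mu^\circ\subset C_\mu$ be the locus where $E$ is generating.
It is all of $C_\mu$ if $\nu\neq0$.
If $\nu=0$, it is the open set where the constant terms of $y$ and $z$ satisfy $(z_0:y_0:1)\in\Omega$; every point of $\Omega$ has this form.
We claim that
\begin{equation}
\label{equation}
Z_\mu=\{\sL(x,y,z)\in C_\mu^\circ\mid\min\{\alpha_{13},r,s\}=c\},
\end{equation}
where $\alpha_{13}$ is computed in the basis \eqref{chart}.

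Let $\sL\in Z_\mu$.
By Propositions \ref{cover} (ii) and \ref{key} (ii), $E$ is a generating line and $E'=E+\bp E$.
If $\nu\neq0$, then $e_3=0$ gives $E=\langle\ep_3\rangle$ and $E'=\langle\ep_2,\ep_3\rangle$.
If $\nu=0$, then $E\not\subset\langle\ep_1,\ep_2\rangle$, and $\ep_1\notin E'$ because the line $E'\cap\sigma E'=\sigma E$ is not stable.
So $\sL\in C_\mu^\circ$, and the minimum equals $c$ by Proposition \ref{key} (ii).
Conversely, a lattice in the right-hand side has $\alpha_{13}>0$, that is, $\bp E\subset E'$.
As $E$ is generating, Proposition \ref{key} (ii) computes the relative position of $\sL$ and $\phi\sL$, and the result is $\lambda$.
This proves \eqref{equation}.

We now compute $\alpha_{13}$.
By \eqref{b}, we have $\phi f_3\equiv\beta\ep_2+\gamma\ep_1$ modulo $Lf_3$, where
$$(\beta,\gamma)=
\begin{cases}
(\sigma(y)-y,\ \sigma(z)-z)&(\nu=0),\\
(1-t^{3\nu}y\sigma(z),\ \sigma(y)-t^{3\nu}z\sigma(z))&(\nu\neq0).
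\end{cases}$$
On $C_\mu^\circ$ we have $\beta\in\cO^\times$ and $\gamma\in\mathfrak a$.
For $\nu=0$ this holds because $y_0\notin k$, and for $\nu\neq0$ because $t^{3\nu}\mathfrak a^2=t\cO$.
So $\xi=\gamma/\beta$ lies in $\mathfrak a$, and its coefficients are regular functions on $C_\mu^\circ$ which do not involve $x$.
Since $\beta\ep_2+\gamma\ep_1=\beta(\ep_2+x\ep_1)+\beta(\xi-x)\ep_1$, we obtain
$$A_{13}f_1=\beta(\xi-x)\ep_1,\qquad \alpha_{13}=v(x-\xi)+\nu.$$

Let $u$ be the truncation of $x-\xi$ modulo $t^{r-\nu}$.
Then $(u,y,z)$ is another system of coordinates on $C_\mu^\circ$, in which \eqref{equation} becomes
$$\min\{v(u)+\nu,\ r,\ s\}=c.$$
This says that $t^{c-\nu}$ divides $u$ and, if $\mu$ is not extremal, that the coefficient of $t^{c-\nu}$ in $u$ is nonzero.
As $t^{c-\nu}\in\mathfrak a$, there remain $r-c$ coefficients of $u$.
The polynomials $y$ and $z$ have $s+d$ coefficients if $\nu=0$, and $s+d-1$ if $\nu\neq0$.
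Their only constraint is $(z_0:y_0:1)\in\Omega$ when $\nu=0$.
The proposition follows, because $(r-c)+(s+d)=2d-c$.
\end{proof}

\section{Geometric Structure of Affine Deligne-Lusztig Varieties}
We now drop the assumptions $\lambda\neq0$ and $m_2\le\nu$.
As before, $(d,s,0)\in M_\lambda$ is extremal if $s\in\{c,d-c\}$.

\begin{theo}
\label{main}
Let $b$ be as in \eqref{b}.
There is a $J_b$-equivariant bijection from $\bigsqcup_{\mu\in M_\lambda}J_b/K_b$ to the set of irreducible components of $X_\lambda(b)$.
If $\lambda=0$, then the components are points.
If $\lambda\neq0$, then the components with extremal (resp.\ non-extremal) label $\mu$ are as follows.
\begin{enumerate}[(i)]
\item For $\nu=0$ and $m_2=0$, they are affine bundles of rank $m_1-m_3-2$ over $\mathbb P^2\setminus\mathbb P^2(k)$ (resp.\ of rank $m_1-m_3-3$ over $X_{\mathrm I}$).
\item For $\nu=0$ and $m_2\neq0$, they are isomorphic to
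$$\Omega\times\A^{m_1-m_3-2}\quad(\text{resp.\ }\Omega\times\Gm\times\A^{m_1-m_3-3}).$$
\item For $\nu\neq0$, they are isomorphic to
$$\A^{m_1-m_3-1}\quad(\text{resp.\ }\Gm\times\A^{m_1-m_3-2}).$$
\end{enumerate}
In (ii) and (iii), the scheme $X_\lambda(b)$ is the disjoint union of its irreducible components.
\end{theo}
\begin{proof}
The variety $X_0(1)$ is the discrete set $J_b\Lambda$ of rational lattices, so let $\lambda\neq0$.
By Lemma \ref{hull} (i), duality respects the groups $K_b$.
Hence it preserves the statement, and we may assume $m_2\le\nu$.
Then $m_1-m_3=2d-c$.

By Propositions \ref{cover}, \ref{open} and \ref{product}, the $gZ_\mu$ form a locally finite covering of $X_\lambda(b)$ by closed irreducible subsets of one and the same dimension.
So they are exactly the irreducible components, and they have the stated form.
All $\sL\in Z_\mu$ lie in $\Lambda$, and at least one has $\sL^+=\Lambda$.
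Thus $g\Lambda$ is the smallest member of $J_b\Lambda$ containing every lattice of $gZ_\mu$.
It follows that the component $gZ_\mu$ determines $gK_b$, and then $\mu$.
If $c>0$, then the components are pairwise disjoint by Proposition \ref{cover} (ii), hence open by local finiteness.
\end{proof}

With the reductions of Section \ref{reductions}, this proves Theorem \ref{intro1}.

\begin{rema}
Let us match the labels with those of \cite[Theorems 6.1 and 6.3]{Shimada}.
There the representatives are $1,b_1,b_2$, of slopes $0,\frac13,\frac23$.
The labels are classes $[n_1,n_2,n_3]$ of integral dominant cocharacters modulo the center, forming sets $M_\lambda(1)$ and $M_\lambda(b_i)'$.
With $m_2$ normalized as it is there, put
$$(r,s)=(n_1-n_2,\ n_2-n_3)+
\begin{cases}
(0,0)&(b=1),\\
(\frac13,\frac13)&(b=b_1,\ m_2\le0\ \text{ or }\ b=b_2,\ m_2\ge1),\\
(\frac23,-\frac13)&(b=b_1,\ m_2\ge1),\\
(-\frac13,\frac23)&(b=b_2,\ m_2\le0).
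\end{cases}$$
The conditions defining those sets become $r+s=d$ and $\min\{r,s\}\ge c$, so we get a bijection with $M_\lambda$.
In each case of the two theorems, the first alternative is the one with $\min\{r,s\}=c$.
The three stabilizers used there for $b=1$ are conjugate to $\GL_3(\cO_F)$ in $\GL_3(F)$, and for $b\neq1$ the group denoted there by $H_b$ is our $K_b$.
\end{rema}

We end with the classification.
An {\it $\A^n$-fibration} is a flat morphism all of whose fibers are isomorphic to $\A^n$.
Its source and target have the same compactly supported $\ell$-adic Euler characteristic $\chi$ (see \cite[5.5, 5.7]{Srinivasan}).
We also use two facts about an arbitrary classical Deligne-Lusztig variety $Y$: we have $\chi(Y)\neq0$ by \cite[Theorem 7.1]{DL}, and $Y$ is quasi-affine by \cite{Haastert}.
The use of the first fact is taken from \cite{Shimada}.
The second replaces the estimates for orders of finite reductive groups made there.

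\begin{coro}
\label{classification}
For $\lambda\neq0$, the following are equivalent.
\begin{enumerate}[(i)]
\item We have $m_2\neq\nu$ and $N\le1$.
\item Each irreducible component of $X_\lambda(b)$ is the product of a classical Deligne-Lusztig variety and an affine space.
\item Each irreducible component of $X_\lambda(b)$ admits an $\A^n$-fibration over a classical Deligne-Lusztig variety, for some $n$.
\end{enumerate}
If they hold, then $X_\lambda(b)$ decomposes as in Theorem \ref{intro2}.
\end{coro}
\begin{proof}
All elements of $M_\lambda$ are extremal exactly when $N\le1$.
Both $\Omega$ and a point are Deligne-Lusztig varieties.
So by Theorem \ref{main}, (i) implies (ii) and the last assertion.
Clearly (ii) implies (iii).

Suppose that (i) fails.
If $m_2\neq\nu$, then some component has a factor $\Gm$.
Its Euler characteristic is zero, so (iii) fails.
If $m_2=\nu$, consider $Z_\mu$ for $\mu=(d,0,0)$.
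Its complement in $\Gr_\mu$ lies over the finite set $\mathbb P^2(k)$.
By \eqref{type}, the rest of the projective variety $\overline{\Gr_\mu}$ consists of finitely many Schubert cells of dimension $2(e_1-e_3)\le2d-2$.
So the complement of $Z_\mu$ in $\overline{\Gr_\mu}$ has codimension at least $2$.
A regular function on $Z_\mu$ therefore extends to the normalization of $\overline{\Gr_\mu}$, and is constant.
Hence every morphism from $Z_\mu$ to a quasi-affine variety is constant.
Now (iii) would give $Z_\mu\cong\A^{2d}$, which has non-constant functions since $d>0$.
So (iii) fails again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CI}
C.~Chan and A.~B. Ivanov, \emph{Affine Deligne-Lusztig varieties at infinite level}, arXiv:1811.11204.

\bibitem{dJO}
A.~J. de~Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), no.~1, 209--241.

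\bibitem{DL}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), no.~1, 103--161.

\bibitem{GI}
O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem{Gortz}
U.~G\"ortz, \emph{Affine Springer fibers and affine Deligne-Lusztig varieties}, Affine flag manifolds and principal bundles, Trends Math., Birkh\"auser, Basel, 2010, pp.~1--50.

\bibitem{GHKR}
U.~G\"ortz, T.~J. Haines, R.~E. Kottwitz, and D.~C. Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), no.~3, 467--511.

\bibitem{GH}
U.~G\"ortz and X.~He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. \textbf{3} (2015), no.~3, 323--353.

\bibitem{Haastert}
B.~Haastert, \emph{Die Quasiaffinit\"at der Deligne-Lusztig-Variet\"aten}, J. Algebra \textbf{102} (1986), no.~1, 186--193.

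\bibitem{HV}
U.~Hartl and E.~Viehmann, \emph{The Newton stratification on deformations of local $G$-shtukas}, J. Reine Angew. Math. \textbf{656} (2011), 87--129.

\bibitem{HNY}
X.~He, S.~Nie, and Q.~Yu, \emph{Affine Deligne-Lusztig varieties with finite Coxeter parts}, arXiv:2208.14058.

\bibitem{Kottwitz}
R.~E. Kottwitz, \emph{Orbital integrals on $\GL_3$}, Amer. J. Math. \textbf{102} (1980), no.~2, 327--384.

\bibitem{NP}
B.~C. Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et formule de Casselman-Shalika g\'eom\'etrique}, J. Algebraic Geom. \textbf{10} (2001), no.~3, 515--547.

\bibitem{Nie}
S.~Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{10} (2022), arXiv:1809.03683.

\bibitem{NSY}
S.~Nie, F.~Schremmer, and Q.~Yu, \emph{Lifting Deligne-Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.

\bibitem{RZ}
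M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Annals of Mathematics Studies, vol.~141, Princeton University Press, 1996.

\bibitem{SSY}
F.~Schremmer, R.~Shimada, and Q.~Yu, \emph{Affine Deligne-Lusztig varieties of positive Coxeter type}, arXiv:2312.02630.

\bibitem{Shimada}
R.~Shimada, \emph{Geometric structure of affine Deligne-Lusztig varieties for $\GL_3$}, arXiv:2102.09169.

\bibitem{Shimada2}
R.~Shimada, \emph{On some simple geometric structure of affine Deligne-Lusztig varieties for $\GL_n$}, arXiv:2204.10799.

\bibitem{Srinivasan}
B.~Srinivasan, \emph{Representations of finite Chevalley groups}, Lecture Notes in Mathematics, vol.~764, Springer-Verlag, 1979.

\bibitem{Viehmann}
E.~Viehmann, \emph{The dimension of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), no.~3, 513--526.

\bibitem{ZZ}
R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{8} (2020), no.~1, 149--241.

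\end{thebibliography}
\end{document}
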